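\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{THEO}{Theorem}
\newcommand{\Y}{\overline{\mathcal{Y}}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\xhat}{\widehat{x^n}}

\begin{document}

\title{An Elementary Approach to the Universality\\
of MCMC Lossy Compression of Analog Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baron and Weissman showed that minimizing empirical conditional entropy plus
weighted square error over a slowly growing alphabet, either exhaustively or by
Markov chain Monte Carlo (MCMC), attains the rate distortion limit of every
stationary ergodic source with finite variance. We give an elementary proof that
starts from the mutual information definition of that limit. The idea is to give
each entry of a fixed block codebook its own reproduction level, which turns the
block code into a first-order Markov model. The proof needs no ergodic theory,
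no previously established coding theorem, and no analysis of outliers. It also
shows that the source need not be ergodic, that context depth one suffices, and
that the annealing constants can be chosen without seeing the data.
\end{abstract}

\section{Introduction}

A universal lossy compressor must approach the {\em rate distortion} (RD)
function of a source whose statistics it does not know. For analog sources, Baron
and Weissman~\cite{BW} do so with a simple rule. Every sequence over a fine grid
is assigned an energy, namely its empirical conditional entropy plus a multiple of
its distortion. The encoder looks for a sequence of least energy and compresses it
with {\em context tree weighting} (CTW)~\cite{CTW}. Their main result,
\cite[Theorem~1]{BW}, is that this rule is asymptotically optimal. Their
Theorems~2 and~3 transfer the result to two {\em Markov chain Monte Carlo} (MCMC)
algorithms. We prove all three.

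\subsection{The comparison sequence}

To bound the least energy, one must exhibit a single sequence whose energy is low.
The output of a good block code is the obvious candidate. However, a context model
does not know where the blocks begin or which codeword it is reading.

The simplest earlier proof known to us is the one in~\cite{BW}, which adapts the
finite alphabet argument of Jalali and Weissman~\cite{JW}. It starts from the
coding theorem for stationary ergodic sources~\cite{Berger}, and rounds a codebook
of growing length to the grid, with three cases to account for outliers. It then
takes its comparison sequence from the theorem of Gray, Neuhoff, and
Omura~\cite{GNO}, which supplies a jointly stationary and ergodic reproduction
process of nearly optimal entropy rate. Finally, the ergodic theorem and a growing
context depth relate empirical entropy to entropy rate.

\subsection{Related work}

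For {\em universal coding}, the fixed-slope formulation is due to Yang, Zhang, and
Berger~\cite{YZB}, and adaptive reproduction levels were used by Yang and
Zhang~\cite{YZ}. The MCMC encoder originates in~\cite{JW}. Its convergence rests
on the annealing theorem of Geman and Geman~\cite{GG}; we prove the variant that
we need by the standard Doeblin contraction argument.

For {\em known source statistics}, Effros, Chou, and Gray~\cite{ECG} showed that
variable-rate block codes attain the RD function without ergodicity. The first step
of our proof is a Lagrangian form of this fact, which we derive directly. The
derivation is a stripped-down version of the one-shot construction of Li and
El~Gamal~\cite{LE}: integers replace their Poisson arrival times, and we keep their
power-law code lengths. It also uses the standard variational bound on mutual
information (see, e.g.,~\cite{DK}). Lei et al.~\cite{LHS} combined these two tools
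in a practical code.

\subsection{Contributions}

Our main observation is that a fine grid has {\em levels to spare}. Once a finite
codebook is fixed, all of its entries can be moved to {\em distinct} nearby grid
points. Each reproduced symbol then reveals its codeword and its position in that
codeword, so the block code itself serves as the comparison sequence. Describing
concatenated blocks by a Markov chain on (word, position) pairs is
classical~\cite{Shields}. What appears to be new is storing that state in the
reproduction level.

This step replaces the theorem of~\cite{GNO}, the ergodic theorem, and the limit in
the context depth. Outliers need no attention, because the codebook stays fixed as
the input grows. We also give complete proofs for the two MCMC algorithms, where
\cite{BW} gives outlines of the annealing step, with explicit constants that do not
depend on the source or on the unbounded input.

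Section~\ref{sec:background} fixes the setting. Sections~\ref{sec:fixed}
and~\ref{sec:adaptive} state the results for the data-independent and adaptive
alphabets, and Section~\ref{sec:discussion} examines the hypotheses. The proofs are
collected in the appendices.

\section{Background}
\label{sec:background}

\subsection{Notation}

Let $X=\{X_i,\ i\geq1\}$ be a real-valued stationary source with
$E[X_1^2]<\infty$. Logarithms are in base two, $\|\cdot\|$ is the Euclidean norm,
and $d_n(x^n,y^n)=\frac1n\|x^n-y^n\|^2$. The RD function is
\begin{equation}
\label{eq:RD}
R(X,D)=\lim_{m\to\infty}R_m(D)=\inf_m R_m(D),\qquad
R_m(D)=\inf_{E[d_m(X^m,Y^m)]\leq D}\frac{I(X^m;Y^m)}{m}.
\end{equation}
The limit equals the infimum because $mR_m(D)$ is subadditive, as one sees by
passing adjacent blocks through independent test channels. Fix a slope $\beta<0$,
write $\lambda=-\beta$, and let
\[
L\triangleq\inf_{D\geq0}\,[R(X,D)-\beta D]\ \leq\ \lambda E[X_1^2].
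\]
This is the optimal cost, which \cite{BW} writes as a minimum. Every discrete
reproduction $Y^n$ has $H(Y^n)\geq I(X^n;Y^n)$, so (\ref{eq:RD}) gives the converse
\begin{equation}
\label{eq:converse}
\tfrac1nH(Y^n)+\lambda E[d_n(X^n,Y^n)]\geq L .
\end{equation}

\subsection{Lossy compression using MCMC}

Let $y^n$ be a sequence over an alphabet of $M$ real numbers. For a context $u$ of
length $k\geq1$ and a letter $a$, let $n_{ua}$ count the indices $k<i\leq n$ with
$y_{i-k}^{i-1}=u$ and $y_i=a$, and let $n_u=\sum_an_{ua}$. The {\em empirical
conditional entropy} and the {\em energy} are
\[
H_k(y^n)=-\frac1n\sum_{u,a}n_{ua}\log\frac{n_{ua}}{n_u}\ \in[0,\log M],\qquad
\varepsilon(y^n)=nH_k(y^n)+\lambda\|x^n-y^n\|^2 .
\]
If $K\geq0$ satisfies $\sum_aK(a|b)\leq1$ for every letter $b$, then Gibbs'
inequality, applied in each context, yields
\begin{equation}
\label{eq:Gibbs}
nH_k(y^n)\leq-\sum_{i=k+1}^n\log K(y_i|y_{i-1}).
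\end{equation}

Algorithm~1 of~\cite{BW} seeks low energy by simulated annealing. Its $t$'th
{\em super-iteration} visits the $n$ locations in a uniformly random order. At each
location it redraws the symbol from its conditional law, given the other symbols,
under the Boltzmann distribution
\[
f_s(y^n)\propto\exp\{-s\,\varepsilon(y^n)\},\qquad s=s_t=c\log t .
\]
After $r$ super-iterations, the current sequence $y_r^n$ is encoded by depth-$k$
CTW, a prefix code whose length we denote by $|CTW(y^n_r)|$. The initial sequence
plays no role in our analysis.

\section{Universality with a data-independent reproduction alphabet}
\label{sec:fixed}

The alphabet of~\cite{BW} is the grid of spacing $1/\gamma$ in $[-\gamma,\gamma]$,
\[
\Y=\{j/\gamma:\ j\in\mathbb{Z},\ |j|\leq\gamma^2\},\qquad
\gamma=\lceil\log n\rceil,\qquad M=|\Y|=2\gamma^2+1 .
\]
We assume throughout that the context depth $k=k_n$ satisfies
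\begin{equation}
\label{eq:depth}
k\geq1,\qquad M^{k+1}\log n=o(n).
\end{equation}
Any choice with $1\leq k\leq\log n/\log M-2$ qualifies. The second condition is our
explicit form of the requirement $k=\log n/\log M-\Omega_n(1)$, which
\cite[Appendix~A]{BW} imposes to make the redundancy of CTW vanish. We use it for
that purpose only, and we do not require $k$ to grow.

\begin{THEO}
\label{th:min}
Let $X$ be stationary with finite variance, and let $\xhat$ minimize $\varepsilon$
over $\Y^n$ for the input $X^n$, with ties broken by any deterministic or random
rule. Then
\[
\lim_{n\to\infty}E\left[\frac1n|CTW(\xhat)|-\beta d_n(X^n,\xhat)\right]=L .
\]
\end{THEO}

The proof, in Appendix~\ref{ap:min}, runs as follows. Random coding produces one
finite codebook, with code lengths $\ell_j$, whose cost is close to $L$. We move its
entries to distinct points of $\Y$ and encode the input block by block. Inside a
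block each symbol determines the next one, and so costs nothing in
(\ref{eq:Gibbs}). Starting codeword $j$ costs $\ell_j$ bits. The empirical entropy
is therefore at most the rate of the block code, for every individual input.

The same performance is reached by annealing, provided that cooling is slow enough.

\begin{THEO}
\label{th:fixed}
Let $X$ be stationary with finite variance, and run Algorithm~1 over $\Y$ with
$0<c<c_1\triangleq1/(3n^2\log M)$. Then
\[
\lim_{n\to\infty}\lim_{r\to\infty}
E\left[\frac1n|CTW(y_r^n)|-\beta d_n(X^n,y_r^n)\right]=L .
\]
\end{THEO}

The proof is in Appendix~\ref{ap:fixed}. The constant $c_1$ is left unspecified
in~\cite{BW}, while its counterpart in~\cite{JW} depends on $n$ and on the largest
change in energy at one location. For analog inputs that change is unbounded. We
avoid it by steering the chain to the rounded input, since a step in that direction
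never increases the distortion.

\section{Universality with an adaptive reproduction alphabet}
\label{sec:adaptive}

Algorithm~2 of~\cite{BW} works with sequences $z^n$ of labels from
$\Z=\{1,\ldots,M\}$. Call $\{i:z_i=\alpha\}$ the {\em class} of $\alpha$. A nonempty
class is reproduced by the mean of its samples, quantized to $\mu\log\log n$ bits
for a constant $\mu$. Explicitly, the level $a_q^*(\alpha)$ is obtained by clipping
the mean to the range $[-\Gamma,\Gamma]$ of the quantizer and rounding up to a
multiple of $1/\Delta$. Empty classes get level zero. We allow any parameters such
that
\[
\Gamma,\Delta\to\infty,\qquad \Gamma\Delta\in\mathbb{Z},\qquad
\log(2\Gamma\Delta+1)\leq\mu\log\log n\quad\mbox{for large }n,
\]
for example $\Gamma=\Delta=\gamma$ and $\mu>2$. (Appendix~\ref{ap:adaptive} also
treats levels that are not clipped.) The algorithm anneals as before, with
distortion and energy
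\[
d_a(x^n,z^n)=\frac1n\sum_{i=1}^n\big(x_i-a_q^*(z_i)\big)^2,\qquad
\varepsilon_a(z^n)=nH_k(z^n)+\lambda n\,d_a(x^n,z^n)+\mu|\Z_e|\log\log n,
\]
where $\Z_e$ is the set of labels that occur in $z^n$.

\begin{THEO}
\label{th:adaptive}
Let $X$ be stationary with finite variance, and run Algorithm~2 with
$0<c<c_2\triangleq1/(3nB_2)$, where
$B_2=n\log M+5\lambda n\Gamma^2+\mu M\log\log n$. Then the sequence $z^n_r$ obtained
after $r$ super-iterations satisfies
\[
\lim_{n\to\infty}\lim_{r\to\infty}
E\left[\frac1n|CTW(z_r^n)|-\beta d_a(X^n,z_r^n)\right]=L .
\]
\end{THEO}

The proof, in Appendix~\ref{ap:adaptive}, reads the comparison sequence of
Theorem~\ref{th:min} as a sequence of labels. Sending the levels takes $o(n)$
further bits and does not affect the limit.

\section{Discussion}
\label{sec:discussion}

We have seen that a fine alphabet can do the work of a deep context. The argument
is asymptotic: it needs $\log n$ to be much larger than the number of codebook
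entries, and it says nothing about the best depth at practical lengths. We close
with two examples that explain our hypotheses. Neither is used in the proofs.

{\bf Context depth}: The condition $k=o(\log n)$, familiar from fixed alphabets,
cannot replace the upper bound in (\ref{eq:depth}). Let the $X_i$ be independent and
uniform on $[0,1]$, let $k=\lceil3\log n/\log\gamma\rceil$, and round $X^n$ to $\Y$.
Two given windows of length $k$ agree with probability at most
$\gamma^{-k}\leq n^{-3}$. With probability at least $1-1/n$ no context repeats, so
the rounded input has $H_k=0$ and minimizes the energy. The expected distortion of
$\xhat$ thus tends to zero, which forces its rate to infinity.

{\bf Annealing constant}: In~\cite{BW}, the role of $c_1$ is to guarantee
convergence to the minimizers. No constant independent of $n$ does this for all
inputs. Let $x_1,\ldots,x_k$ be very large, let $x_i=\gamma-1$ for $i>k$, and
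consider $y^n=(\gamma,\ldots,\gamma)$. This is not a minimizer, because changing all
symbols after the $k$'th to $\gamma-1$ keeps $H_k=0$. Yet changing just one of them
raises $nH_k$ to at least $\log(n-2k)$ and saves at most $\lambda$. If the first $k$
samples are large enough, every single change therefore costs at least
$h=\log(n-2k)-\lambda$. An update in super-iteration $t$ leaves $y^n$ with
probability less than one and at most $Mt^{-ch}$, which is summable once $ch>1$.
Since $s_1=0$, the chain then has positive probability of reaching $y^n$ and staying
there forever. Accordingly our constants depend on $n$, as do those
of~\cite{GG,JW}, and we make no claim for $c$ held fixed as $n$ grows.

\appendices

\section{Proof of Theorem~\ref{th:min}}
\label{ap:min}

{\bf Finite codebook}: Fix $\delta>0$. We first find a block length $m$, vectors
$v_1,\ldots,v_N\in\mathbb{R}^m$, and lengths $\ell_j\geq0$ such that
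\begin{equation}
\label{eq:code}
\sum_{j\leq N}2^{-\ell_j}\leq1,\qquad
E\Big[\min_{j\leq N}\big(\ell_j+\lambda\|X^m-v_j\|^2\big)\Big]\leq m(L+\delta).
\end{equation}
Let $\eta>0$. By (\ref{eq:RD}), for all large $m$ there is a $Y^m$ with
$I(X^m;Y^m)+\lambda E\|X^m-Y^m\|^2\leq m(L+\eta)$. Let $Q$ be its law, and let
$\psi_x$ be the density with respect to $Q$ of its conditional law given $X^m=x$.
This density exists for almost all $x$, because the mutual information is finite. We
have
\[
\phi(x)\triangleq\int2^{-\lambda\|x-y\|^2}Q(dy)\ \geq\
E\left[\frac{2^{-\lambda\|x-Y^m\|^2}}{\psi_x(Y^m)}\,\Bigg|\,X^m=x\right],
\]
so Jensen's inequality gives $E[-\log\phi(X^m)]\leq m(L+\eta)$.

Draw $v_1,v_2,\ldots$ independently from $Q$. For fixed $x$, put
$U_j=2^{-\lambda\|x-v_j\|^2}$ and $T=\min_{j\geq1}j/U_j$. For $t>0$,
\[
\Pr(T>t)=\prod_{j\geq1}\big(1-\Pr(tU_1\geq j)\big)
\leq e^{-E\lfloor tU_1\rfloor}\leq e^{1-t\phi(x)} .
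\]
Integrating gives $E[T]\leq e/\phi(x)$, and hence $E[\log T]\leq\log e-\log\phi(x)$.
Averaging over $x$, we see that some realization of $v_1,v_2,\ldots$ satisfies
\[
E\Big[\min_{j\geq1}\big(\log j+\lambda\|X^m-v_j\|^2\big)\Big]<m(L+\eta)+2 .
\]
The term $j=1$ is integrable, so by dominated convergence this inequality persists
when $j$ is restricted to $j\leq N$, for some finite $N$. Set
$\ell_j=(1+\eta)\log j+\log(1+1/\eta)$. The first part of (\ref{eq:code}) holds
because $\sum_jj^{-1-\eta}\leq1+1/\eta$. The expectation in the second part is at
most
\[
(1+\eta)\big(m(L+\eta)+2\big)+\log(1+1/\eta).
\]
Taking $\eta$ small and then $m$ large proves (\ref{eq:code}). From now on the
codebook is fixed, and only $n$ grows.

Let $J_b$ be the minimizing index in (\ref{eq:code}) for the $b$'th length-$m$ block
of the source, $1\leq b\leq\lceil n/m\rceil$. Let $V^n$ consist of the first $n$
entries of the concatenation $v_{J_1}v_{J_2}\cdots$. (The last block may extend past
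time $n$; this is harmless, as $V^n$ is used only for comparison.) By stationarity,
\begin{equation}
\label{eq:blocks}
E\Big[\sum_b\ell_{J_b}+\lambda\|X^n-V^n\|^2\Big]\leq(n+m)(L+\delta).
\end{equation}

{\bf Distinct levels}: Write $v_{j,i}$ for entry $i$ of $v_j$. For large $n$, each
of these $Nm$ numbers has at least $Nm$ points of $\Y$ within distance $Nm/\gamma$.
Choosing one at a time, we obtain {\em distinct} levels $g_{j,i}\in\Y$ with
$|g_{j,i}-v_{j,i}|\leq Nm/\gamma$. Form $W^n\in\Y^n$ in the same way as $V^n$, with
$g_{j,i}$ in place of $v_{j,i}$.

Because the levels are distinct, we may define
\[
K(g_{j,i+1}\,|\,g_{j,i})=1\quad(i<m),\qquad
K(g_{j',1}\,|\,g_{j,m})=2^{-\ell_{j'}},
\]
and $K=0$ elsewhere. Each row sums to at most one, so (\ref{eq:Gibbs}) gives
\begin{equation}
\label{eq:entropy}
nH_k(W^n)\leq\sum_b\ell_{J_b}.
\end{equation}
Moreover, $\|W^n-V^n\|\leq\sqrt n\,Nm/\gamma=o(\sqrt n)$, while
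$E\|X^n-V^n\|^2=O(n)$ by (\ref{eq:blocks}). The triangle inequality in $L^2$ yields
$E\|X^n-W^n\|^2\leq E\|X^n-V^n\|^2+o(n)$. Together with (\ref{eq:blocks}) and
(\ref{eq:entropy}), this shows that
\begin{equation}
\label{eq:energy}
E[\varepsilon(\xhat)]\leq E[\varepsilon(W^n)]\leq n(L+\delta)+o(n).
\end{equation}

{\bf Coding length of CTW}: It remains to apply the usual redundancy
bound~\cite{CTW}, which we rederive to display its dependence on $M$. CTW assigns to
a context $u$ the Krichevsky--Trofimov probability~\cite{KT}
\[
P_e(u)=\frac{\prod_a\big[\frac12\cdot\frac32\cdots(n_{ua}-\frac12)\big]}
{\frac M2(\frac M2+1)\cdots(\frac M2+n_u-1)}
\ \geq\ (2n)^{-2M}\,\frac{\prod_an_{ua}!}{n_u!}
\ \geq\ (2n)^{-2M}\prod_a\Big(\frac{n_{ua}}{n_u}\Big)^{n_{ua}} .
\]
The first inequality holds because each bracket is at least $n_{ua}!/(2n)$ and the
denominator is at most $n_u!\binom{n_u+M-1}{M-1}\leq n_u!\,(2n)^M$. The second says
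that a multinomial probability is at most one. CTW mixes over context trees, and the
full tree of depth $k$, which has at most $M^k$ inner nodes, has weight at least
$2^{-M^k}$. The first $k$ symbols are sent verbatim, and arithmetic coding adds at
most two bits. By (\ref{eq:depth}), uniformly in $y^n$,
\begin{equation}
\label{eq:CTW}
|CTW(y^n)|\leq nH_k(y^n)+2M^{k+1}\log(2n)+M^k+k\lceil\log M\rceil+2
=nH_k(y^n)+o(n).
\end{equation}

Since $\delta$ is arbitrary, (\ref{eq:energy}) and (\ref{eq:CTW}) bound the upper
limit in Theorem~\ref{th:min} by $L$. The matching lower bound is
(\ref{eq:converse}), because the expected length of a prefix code is at least the
entropy.
\hfill$\Box$

\section{Proof of Theorem~\ref{th:fixed}}
\label{ap:fixed}

{\bf Simulated annealing}: Fix $n$ and the input. Call the choice of a symbol at one
location {\em $B$-good} if the resulting energy is at most $B$ above that of the best
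choice at that location. The sampler makes any given $B$-good choice with
probability at least $e^{-sB}/M$. The following holds for every energy function.

\medskip
{\em Claim}: Suppose that some sequence $w^*$ can be reached from every sequence by
two super-iterations of $B$-good choices, in suitable scanning orders. If
$0<c<1/(3nB)$, then the law of the chain converges to the uniform distribution on
the minimizers of the energy.
\medskip

To prove this, let $P_t$ be the transition matrix of super-iteration $t$, let $p_t$
be the law after that super-iteration, and let $\pi_t=f_{s_t}$. Resampling from a
conditional law preserves the joint law, so $\pi_tP_t=\pi_t$. By hypothesis, every
entry in column $w^*$ of $P_{t-1}P_t$ is at least
\[
\rho_t\triangleq(n!)^{-2}\big(e^{-s_tB}/M\big)^{2n}=(n!\,M^n)^{-2}\,t^{-\theta},
\qquad\theta=2nBc\log e<1 .
\]
Subtracting $\rho_t$ from this column shows that $P_{t-1}P_t$ contracts the $\ell_1$
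distance between probability vectors by a factor $1-\rho_t$. Next, the derivative
$\partial_sf_s=f_s\cdot(E_{f_s}[\varepsilon]-\varepsilon)$ is bounded uniformly in
$s$, so $\|\pi_t-\pi_{t-1}\|_1=O(1/t)$. From the identity
\[
p_t-\pi_t=(p_{t-2}-\pi_{t-2})P_{t-1}P_t+(\pi_{t-2}-\pi_{t-1})P_{t-1}P_t
+(\pi_{t-1}-\pi_t)P_t
\]
we see that $e_t=\|p_t-\pi_t\|_1$ satisfies $e_t\leq(1-\rho_t)e_{t-2}+O(1/t)$. For
any $\eta>0$ the last term is eventually below $\eta\rho_t$, and then
\[
e_t-\eta\leq(1-\rho_t)(e_{t-2}-\eta).
\]
The series $\sum\rho_t$ diverges along both even and odd $t$, so
$\limsup e_t\leq\eta$. Thus $e_t\to0$. As $s_t\to\infty$, $\pi_t$ tends to the uniform
distribution on the minimizers, and the claim follows.

{\bf Reaching the rounded input}: Let $w_i^*$ be a point of $\Y$ nearest to $x_i$.
Choosing $w_i^*$ at location $i$ is optimal for the distortion term, and the entropy
term always lies in $[0,n\log M]$. This choice is therefore $(n\log M)$-good, and the
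claim applies to every input when $c<c_1$.

For fixed $n$, the cost of any sequence is at most a constant times $1+\|X^n\|^2$. By
dominated convergence, the limit over $r$ exists and equals the expected cost of a
uniformly chosen minimizer. Theorem~\ref{th:min} completes the proof.
\hfill$\Box$

\section{Proof of Theorem~\ref{th:adaptive}}
\label{ap:adaptive}

{\bf Global minimum}: Identify $\Z$ with $\Y$, and regard $W^n$ of
Appendix~\ref{ap:min} as a sequence of labels. On each of its classes $V^n$ is
constant, and for large $n$ this constant lies in $[-\Gamma,\Gamma]$. Among such
constants, the clipped mean has the least square error. Rounding moves it by at most
$1/\Delta$, so
\[
\sqrt{d_a(X^n,W^n)}\leq\sqrt{d_n(X^n,V^n)}+1/\Delta .
\]
Since $\mu M\log\log n=o(n)$, (\ref{eq:blocks}) and (\ref{eq:entropy}) give
$E[\min\varepsilon_a]\leq n(L+\delta)+o(n)$. By (\ref{eq:CTW}), the expected cost of
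a minimizer has upper limit at most $L$. Conversely, the reproduction is determined
by $z^n$ and the $M$ levels, so its entropy is at most
$E|CTW(z^n)|+\mu M\log\log n$. By (\ref{eq:converse}), the expected cost of a
minimizer tends to $L$.

{\bf Good choices}: It remains to verify the hypothesis of the claim in
Appendix~\ref{ap:fixed} with $B=B_2$. Let class $\alpha$ have size $n_\alpha$, sample
sum $S_\alpha$, and level $a$. Its square error is
\[
\sum_{i:\,z_i=\alpha}x_i^2-2\Gamma|S_\alpha|
+\Big[2(\Gamma|S_\alpha|-aS_\alpha)+n_\alpha a^2\Big].
\]
The bracket lies in $[0,5n_\alpha\Gamma^2]$, because $|a|\leq\Gamma$ and either
$|S_\alpha|\leq n_\alpha\Gamma$ or $aS_\alpha=\Gamma|S_\alpha|$. Hence
\[
0\leq\varepsilon_a(z^n)-\lambda\|x^n\|^2+2\lambda\Gamma\sum_\alpha|S_\alpha|\leq B_2,
\]
and any choice that maximizes $\sum_\alpha|S_\alpha|$ is $B_2$-good. Inserting $x_i$
into a class whose other members have sum $S$ changes this total by
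$|S+x_i|-|S|\leq|x_i|$, with equality when $x_iS\geq0$. So the choice is $B_2$-good
whenever $x_iS\geq0$.

{\bf Sorting by sign}: Suppose that $\sum_ix_i\geq0$; otherwise exchange the roles
of the two signs. In any starting sequence, some class $\alpha$ has $S_\alpha\geq0$.
Pick a label $\alpha'\notin\{\alpha,1\}$. In the first super-iteration, move into
$\alpha$ the positive samples that lie outside it, then assign all nonpositive
samples to $\alpha'$, and then leave the remaining positive samples in $\alpha$. In
the second, assign all positive samples to class~1, and then all others to class~2.
Every step has $x_iS\geq0$, and the final sequence does not depend on the starting
one. The claim applies, and dominated convergence finishes the proof as in
Appendix~\ref{ap:fixed}.
\hfill$\Box$

\medskip
{\bf Unclipped levels}: If the means are rounded without clipping, with
$\Delta\to\infty$ and $\Delta\leq n$, they no longer fit in a fixed number of bits.
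Theorem~\ref{th:adaptive} still holds with $B_2$ replaced by $\max\varepsilon_a$,
which depends on the input as in~\cite{JW}. Indeed, every choice is then good, and
the upper bound is unchanged. For the converse, each $\Delta a_q^*(\alpha)$ is an
integer whose expected magnitude is at most $\Delta E\|X^n\|+1=O(n^{3/2})$. The
levels therefore have total entropy $O(M\log n)=o(n)$.

\end{document}
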